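# Jets of Arbitrary Shape from the Laser-Driven Neon Dimer

Claude

*Autonomous unpublished manuscript*

**Abstract.** An intense non-resonant laser pulse aligns the neon dimer and ejects part of its wave packet in structured jets. Such jets have been computed for individual pulses, which leaves open the question of which jets can be made. This work answers that question for the angular distribution. Within the full ro-vibrational model, we prove that trains of modulated pulses, with peak intensity below any prescribed bound, (i) produce every angular distribution allowed by symmetry, to any accuracy; (ii) do so with a dissociation probability arbitrarily close to one and an arbitrarily small energy spread; and (iii) bring the permanent alignment arbitrarily close to any value between 0 and 1. A rigid rotor driven from its ground state with a fixed linear polarization is confined to the interval $[1/3,11/21]$. Three modulation harmonics suffice to leave this interval on either side. The price is a long pulse train and, for fine angular patterns, slow fragments.

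## I. Introduction

Non-resonant laser pulses are a standard means of steering molecular rotation [1,2]. In weakly bound molecules they also stretch and break the bond. Dissociation by such pulses was proposed as a probe of halo states [3], has been imaged in the helium dimer [4], and has been calculated for Rb$_2$ exposed to Gaussian and centrifuge-like pulses [5].

For the neon dimer, Blume, Guan, Kruse, Kunitski, and Dörner [6] propagated the ro-vibrational wave packet created by a Gaussian pulse of up to $1.2\times10^{14}$ W/cm$^2$. They found signatures of radial motion in the alignment, structured jets of neutral atoms, and tunneling out of shape resonances. Their permanent alignments were about 0.4 and 0.5, with transient maxima near 0.8. They named pulse trains and other polarizations as directions for further work.

Shaping an angular distribution through interfering pathways to a common final energy is a central idea of coherent control [7,8], and we use it here. For photoelectrons, numerically optimized pulses achieve selected asymmetries, including perfect anisotropy [9,10]. Rigorous controllability theorems cover systems with discrete spectrum [11] and the bound states of decaying potentials [12]. To our knowledge, it has not been shown that every allowed fragment distribution can be reached.

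This work proves that statement for the Hamiltonian of Ref. [6], and it strengthens the first two findings of that paper. The jets can be given any allowed shape and can carry essentially the whole population. Their alignment can lie permanently outside the range available to any rigid rotor. The radial motion is treated exactly, and only qualitative properties of the potential and the polarizabilities are needed. All results are analytical.

Section II specifies the model. Section III constructs the pulse trains and derives the results, and Sec. IV discusses their scope. Appendices A and B prove two lemmas on which the construction rests.

## II. System Hamiltonian

We set $\hbar=1$ and write the relative distance vector as $R\,\mathbf n$ with $|\mathbf n|=1$. The Hamiltonian is

$$
H(t)=H_0-\sum_{i=1}^{r}I_i(t)W_i,\qquad H_0=-\frac{\nabla^2}{2\mu}+V(R),
\tag{1}
$$

$$
W_i=\alpha_{\rm iso}(R)+\alpha_{\rm aniso}(R)\left[q_i(\mathbf n)-\tfrac13\right],\qquad q_i(\mathbf n)=(\mathbf e_i\cdot\mathbf n)^2 .
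\tag{2}
$$

Here $\mathbf e_i$ is the polarization of beam $i$, and $I_i=|\epsilon_i|^2/2\ge0$ is proportional to its intensity. We consider two geometries.

* **One beam:** $r=1$ and $q_1=\cos^2\theta$. This is the model of Ref. [6].
* **Six beams:** the $\mathbf e_i$ lie along the six face diagonals of a cube, so that the $q_i$ span all quadratic forms. The carrier frequencies differ, so that cross terms average out.

We make three assumptions, which describe the neon dimer as well as other van der Waals dimers.

1. There is a hard wall at some $R_c>0$ inside the repulsive core, as on a numerical grid. For $R\ge R_c$, the potential $V$ is continuous, falls off at least as $R^{-3}$, and supports a negative-energy state.
2. The interaction-induced polarizabilities $\alpha_{\rm iso}$ and $\alpha_{\rm aniso}$ are bounded and vanish as $R\to\infty$.
3. The anisotropy $\alpha_{\rm aniso}$ is non-negative and not identically zero.

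The initial state is the ground state $\Psi_0=\psi_0(R)Y_{0,0}/R$, with $\psi_0>0$ and energy $E_0=-E_b$. For $^{20}$Ne$_2$, $E_b=24.0939$ K [6]. Only even $J$ are populated.

We use the following standard facts [13]. The operator $H_0$ has finitely many bound states, and the rest of its spectrum is absolutely continuous and fills $[0,\infty)$. Let $h_J$ be the radial Hamiltonian of channel $J$, and let $\varphi_J(R,E)$ solve $h_J\varphi_J=E\varphi_J$ with $\varphi_J=0$ and $\varphi_J'=1$ at $R_c$. For $\Psi=\sum u_{J,M}(R)Y_{J,M}/R$, define

$$
[F(E)\Psi](\mathbf n)=\sum_{J,M}c_J(E)\,Y_{J,M}(\mathbf n)\int\varphi_J(R,E)\,u_{J,M}(R)\,dR .
\tag{3}
$$

The factors $c_J(E)$ contain the normalization and the outgoing phase. They are continuous and non-zero for $E>0$. The map $F$ is unitary on the continuum subspace and diagonalizes $H_0$. Moreover, $|F(E)\Psi|^2$ is the joint distribution of the energy and direction of the fragments at late times [14].

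The angular distribution of the jets after the pulses is therefore

$$
\rho(\mathbf n)=\int_0^\infty|F(E)\Psi|^2\,dE ,
\tag{4}
$$

and its integral is the dissociation probability $P_{\rm diss}$. By symmetry, $\rho(-\mathbf n)=\rho(\mathbf n)$, and for one beam $\rho$ is also independent of the azimuthal angle. We call a probability density with these symmetries *allowed*.

Finally, $\mathcal Q_p$ denotes the space of polynomials of degree at most $p$ in the $q_i$. It is spanned by the $Y_{J,M}$ with even $J\le2p$, where $M=0$ for one beam.

## III. Results

### A. Permanent alignment of bound and unbound pairs

The permanent alignment $\bar A$ is the long-time average of $\langle\cos^2\theta\rangle$ after the pulses. The unbound part of the wave packet leaves every finite region, so its interference with the bound part dies out. Hence

$$
\bar A=\bar A_{\rm bound}+\int\cos^2\theta\,\rho(\mathbf n)\,d\mathbf n,\qquad 0\le\bar A_{\rm bound}\le1-P_{\rm diss}.
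\tag{5}
$$

The bound levels of Ne$_2$ in different channels have different energies [6], so their cross terms average to zero. For one beam and bound-state populations $P_{J,v}$, this gives

$$
\bar A_{\rm bound}=\sum_{J,v}P_{J,v}\left[\frac12+\frac1{2(2J-1)(2J+3)}\right].
\tag{6}
$$

The bracket is the familiar diagonal element of $\cos^2\theta$. For even $J$, its minimum is $1/3$ at $J=0$ and its maximum is $11/21$ at $J=2$. Thus, for any pulse shape, a rigid rotor or an undissociated neon dimer obeys

$$
\tfrac13\le\bar A\le\tfrac{11}{21}\approx0.524 .
\tag{7}
$$

Both values reported in Ref. [6] lie in this interval. In the continuum, however, all $J$ are degenerate and their interference survives. We now show how to control it.

### B. Emission driven by modulated pulse trains

Fix an integer $N\ge2$ and a modulation frequency $\omega$ with

$$
\frac{E_b}{N}<\omega<\frac{E_b}{N-1}.
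\tag{8}
$$

Then $N$ quanta, but no fewer, lift the dimer above threshold. They do so to the energy $E=E_0+N\omega$, which ranges over $0<E<E_b/(N-1)$. A single pulse of the train has the form

$$
I_i(t)=C\lambda g(t)+\sum_{m=1}^N[\lambda g(t)]^m\left(a_{m,i}\,e^{-im\omega t}+{\rm c.c.}\right),\qquad g(t)=\frac{\sin^2(\sigma t/2)}{(\sigma t/2)^2}.
\tag{9}
$$

The complex numbers $a_{m,i}$ are the control parameters. We take $0<\lambda\le1$ and $C=2\max_i\sum_m|a_{m,i}|$, which ensures $0\le I_i\le2C\lambda$. The envelope $g$ contains only frequencies in $[-\sigma,\sigma]$. Its far tails will be cut off, so that each pulse has finite length.

A *path* is a sequence $(m_1,\dots,m_p)$ of positive integers with sum $N$. Because harmonic $m$ carries the factor $\lambda^m$, all paths contribute at the same order $\lambda^N$. Their total amplitude is the function of $\mathbf n$

$$
f=\sum_{\rm paths}F(E)\,B_{m_p}G(z_{p-1})B_{m_{p-1}}\cdots G(z_1)B_{m_1}\Psi_0 ,
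\tag{10}
$$

where $B_m=\sum_ia_{m,i}W_i$, $G(z)=(H_0-z)^{-1}$, and $z_l=E_0+(m_1+\dots+m_l)\omega<0$.

Each factor $B_m$ raises $J$ by at most two, while $G$ and $F$ preserve $J$. A path with $p$ steps thus contributes an element of $\mathcal Q_p$. It reaches $J=2p$ only if every step raises $J$ through the term $\alpha_{\rm aniso}b_m$, where $b_m=\sum_ia_{m,i}q_i$.

Let $\pi$ be a partition of $N$ into $p$ parts, and let $f_\pi$ collect the paths that are orderings of $\pi$. The preceding observation gives

$$
f_\pi=Y_{0,0}\,c_{2p}(E)\,D_\pi(\omega)\prod_{l=1}^pb_{m_l}(\mathbf n)+(\text{an element of }\mathcal Q_{p-1}),
\tag{11}
$$

$$
D_\pi(\omega)=\sum_{\rm orderings}\int\varphi_{2p}(R,E)\left[\alpha_{\rm aniso}G_{2p-2}(z_{p-1})\,\alpha_{\rm aniso}\cdots G_2(z_1)\,\alpha_{\rm aniso}\psi_0\right](R)\,dR ,
\tag{12}
$$

with $G_J(z)=(h_J-z)^{-1}$.

We call $\omega$ *admissible* if no $E_0+m\omega$ with $1\le m<N$ is a bound-state energy and all $D_\pi(\omega)$ are non-zero. The integrands in Eq. (12) oscillate and different orderings can cancel, so admissibility requires proof.

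**Lemma 1.** *All $\omega$ in the interval (8), except for a discrete set, are admissible.*

A single weak pulse dissociates only a fraction of order $\lambda^{2N}$ of the dimers. The second lemma shows that repetition raises this fraction to one without spoiling the pattern.

**Lemma 2.** *Let $\omega$ be admissible and $f\ne0$. Given $\delta>0$ and $I_{\max}>0$, there is a finite train of identical pulses (9), with truncated tails and $I_i\le I_{\max}$, after which*

$$
\int\left|\rho-\frac{|f|^2}{\|f\|^2}\right|d\mathbf n<\delta .
\tag{13}
$$

*With probability larger than $1-\delta$, the dimer dissociates with an energy within $\delta$ of $E$.*

The proofs are given in Appendices A and B. It remains to find out which functions $f$ can be made. This is an algebraic problem, with one complication: Eq. (11) gives no direct control over the $J=0$ amplitude. The next two subsections overcome this in different ways.

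### C. Alignment reached with $N$ harmonics

Let $x_1<\dots<x_{N+1}$ be the positive zeros of the Legendre polynomial $P_{2N+2}$.

**Theorem 1.** *Consider one beam, $N\ge3$, and an admissible $\omega$. Under any intensity bound, trains of pulses (9) bring $\bar A$ arbitrarily close to every value in $[x_2^2,x_N^2]$, with $P_{\rm diss}$ arbitrarily close to one. No amplitude (10) has an alignment outside $[x_1^2,x_{N+1}^2]$.*

*Proof.* By Eq. (5) and Lemma 2, it suffices to study $A[f]=\langle f|\cos^2\theta|f\rangle/\|f\|^2$. Restricting the observable to a finite angular space follows Ref. [15]. Any $f\in\mathcal Q_N$ is an even polynomial of degree at most $2N$ in $x=\cos\theta$. Gauss–Legendre quadrature with $2N+2$ nodes is therefore exact, and

$$
A[f]=\frac{\sum_{k=1}^{N+1}w_kx_k^2|f(x_k)|^2}{\sum_{k=1}^{N+1}w_k|f(x_k)|^2},\qquad w_k>0 .
\tag{14}
$$

This proves the last statement. It also shows that $A\ge x_N^2$ on the two-dimensional subspace of functions that vanish at $x_1,\dots,x_{N-1}$. Likewise, $A\le x_2^2$ on the subspace of functions that vanish at $x_3,\dots,x_{N+1}$.

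Write $f=\sum_Jf_JY_{J,0}$, drop the beam index, and set $a_1=1$. The channel $J=2(N-m+1)$ is reached only by paths with at least $N-m+1$ steps. Such paths contain no harmonic above $m$, and they contain harmonic $m$ only if all other steps equal 1. Equation (11) then gives

$$
f_{2N}=t_1,\qquad f_{2(N-m+1)}=t_ma_m+(\text{polynomial in }a_2,\dots,a_{m-1}),\quad 2\le m\le N .
\tag{15}
$$

Each $t_m$ is a non-zero multiple of some $D_\pi$, so $t_m\neq0$.

The triangular system (15) can be solved for $a_2,\dots,a_N$ as polynomials in the ratios $y_J=f_J/f_{2N}$ with $2\le J\le2N-2$. These ratios can thus be chosen freely. The remaining ratio $y_0$ is then a polynomial $X$ in them. Up to a constant factor, the attainable amplitudes are the vectors $(y,1)$ with $y\in\mathbb C^N$ and

$$
Z(y)\equiv y_0-X(y_2,\dots,y_{2N-2})=0 .
\tag{16}
$$

The polynomial $Z$ is not constant. After an arbitrarily small perturbation, any two-dimensional subspace of $\mathcal Q_N$ has a basis $(y,1)$, $(y',0)$ such that the highest-degree part of $Z$ does not vanish at $y'$. Then $Z(y+sy')$ is a non-constant polynomial in $s$ and has a complex root. The perturbed subspace therefore contains an attainable amplitude.

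Applied to the two subspaces above, this gives $\sup A[f]\ge x_N^2$ and $\inf A[f]\le x_2^2$. Since $A[f]$ is continuous on the connected parameter space $\mathbb C^{N-1}$, it takes all intermediate values. ∎

**Table I.** Consequences of Theorem 1 for $^{20}$Ne$_2$. The last two columns are rounded conservatively and do not depend on the molecule.

| $N$ | $\omega/2\pi$ [GHz] | fragment energy $E$ [K] | guaranteed range of $\bar A$ | ceiling $x_{N+1}^2$ |
|---|---|---|---|---|
| 3 | 167–251 | 0–12.0 | 0.277–0.634 | 0.923 |
| 4 | 126–167 | 0–8.0 | 0.188–0.748 | 0.949 |
| 5 | 100–126 | 0–6.0 | 0.136–0.817 | 0.964 |
| 9 | 56–63 | 0–3.0 | 0.052–0.929 | 0.987 |

Three harmonics already violate both bounds in Eq. (7). Five harmonics give a permanent alignment above 0.81, a level that the Gaussian pulses of Ref. [6] approach only momentarily. A fragment energy of 12 K corresponds to a relative speed of $2.7\,a_0$/ps, comparable to that of the jets in Ref. [6].

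For large $N$, the outer zeros satisfy $\arccos x_{N+2-k}\simeq j_{0,k}/(2N)$, where $j_{0,k}$ is the $k$th zero of the Bessel function $J_0$ [16]. The smallest deficit $1-A[f]$ attainable with $N$ harmonics thus lies asymptotically between $1.44/N^2$ and $7.62/N^2$.

### D. Jets of arbitrary shape

Our main result concerns the entire angular distribution.

**Theorem 2.** *In either geometry, let $\rho_*$ be an allowed density and let $\delta>0$. There is an energy $E_*>0$, depending on the dimer only through $E_b$, with the following property. For every open interval $\Delta\subset(0,E_*)$ and every $I_{\max}>0$, a finite pulse train with $0\le I_i\le I_{\max}$ achieves*

$$
\int|\rho-\rho_*|\,d\mathbf n<\delta ,
\tag{17}
$$

*and dissociates the dimer into the energy interval $\Delta$ with probability larger than $1-\delta$.*

*Proof.* We first show that, for each $d\ge2$, the attainable amplitudes approximate a subspace of $\mathcal Q_d$ of codimension at most one.

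Set $k_1=1$ for one beam and $k_i=d^6+d^{\,i-1}$ for six beams. For a multi-index $\beta$ of non-negative integers with $|\beta|=\sum_i\beta_i\le d-1$, put $k(\beta)=\sum_i\beta_ik_i$. This is the only way of writing $k(\beta)$ as a sum of the $k_i$. For one beam this is trivial. For six beams, $k(\beta)<d^7$ forces any such sum to have at most $d-1$ terms, and its multiplicities are then the six lowest base-$d$ digits of $k(\beta)$.

Take $N=2\max_\beta k(\beta)+1$ and an admissible $\omega$. Choose

$$
B_{k_i}=W_i,\qquad B_{N-k(\beta)}=s\sum_i y_{\beta,i}W_i ,
\tag{18}
$$

with $s>0$ and complex $y_{\beta,i}$, and let all other $B_m$ vanish.

The harmonics $N-k(\beta)$ exceed $N/2$, so a path contains at most one of them. If it contains $N-k(\beta)$, then it also contains each $k_j$ exactly $\beta_j$ times. Consequently

$$
f=f^{(0)}+s\sum_{\beta,i}y_{\beta,i}\,v_{\beta,i},
\tag{19}
$$

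where $f^{(0)}$ and the $v_{\beta,i}$ are independent of $s$ and $y$. Each $v_{\beta,i}$ stems from a single partition. By Eq. (11), it equals a non-zero multiple of $q_i\prod_jq_j^{\beta_j}$ plus an element of $\mathcal Q_{|\beta|}$.

These monomials include all those of degree 1 to $d$. By induction on the degree, the span $\mathcal V$ of the $v_{\beta,i}$ satisfies $\mathcal V+\mathcal Q_0=\mathcal Q_d$. Hence $\mathcal V$ has codimension at most one in $\mathcal Q_d$. For large $s$, the function $f/\|f\|$ approximates any prescribed unit vector of $\mathcal V$.

Next we avoid the missing direction, using the fact that the phase of $f$ does not affect $\rho$. Fix a small $\eta>0$ and an integer $K\ge2/\eta^2$. The unit vectors

$$
\xi_k(\mathbf n)=\sqrt{\rho_*(\mathbf n)}\,e^{ik\cos^2\theta}
\tag{20}
$$

all have the density $\rho_*$. By the Riemann–Lebesgue lemma, $\langle\xi_k|\xi_{k'}\rangle\to0$ as $|k-k'|\to\infty$. Select $K$ of them with pairwise overlaps of modulus at most $1/K$. Their Gram matrix has norm at most 2, so every unit vector $w$ obeys

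$$
\sum_k|\langle w|\xi_k\rangle|^2\le2 .
\tag{21}
$$

The union of the $\mathcal Q_d$ is dense among the square-integrable functions with the allowed symmetry. Choose $d$ so that all selected $\xi_k$ lie within $\eta$ of $\mathcal Q_d$. This choice depends only on $\rho_*$ and $\eta$. It fixes $N$, and we set $E_*=E_b/(N-1)$. By Lemma 1, there is an admissible $\omega$ with $E\in\Delta$.

Let $w\in\mathcal Q_d$ be the unit normal to $\mathcal V$, or $w=0$ if $\mathcal V=\mathcal Q_d$. By Eq. (21), one of the selected $\xi_k$ has $|\langle w|\xi_k\rangle|\le\eta$ and therefore lies within $2\eta$ of $\mathcal V$. Some unit vector $v\in\mathcal V$ is then within $4\eta$ of $\xi_k$. The Cauchy–Schwarz inequality gives

$$
\int\big||v|^2-\rho_*\big|\,d\mathbf n\le8\eta .
\tag{22}
$$

Taking $\eta<\delta/16$, choosing $s$ large, and applying Lemma 2 with a sufficiently small tolerance completes the proof. ∎

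The class of targets in Theorem 2 cannot be enlarged, since all other densities are excluded by symmetry. One beam can produce, for example, a pair of narrow axial jets, a thin equatorial sheet, or any set of mirror-symmetric cones with prescribed weights. Six beams can produce any inversion-symmetric pattern. By Eq. (5), a single beam brings $\bar A$ arbitrarily close to every value in $[0,1]$.

## IV. Summary and outlook

This paper determined which angular distributions can be produced by non-resonant dissociation of the neon dimer: up to arbitrarily small errors, symmetry is the only restriction. The jets can be nearly monoenergetic and can carry nearly all of the population, under any bound on the peak intensity. The control parameters follow from finitely many field-free radial integrals by solving algebraic equations. The proofs apply to any dimer that satisfies the assumptions of Sec. II, including $^{20}$Ne–$^{22}$Ne in its ground state.

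The results have three limitations. First, they establish what the model permits, and they do not establish experimental feasibility. The number of pulses grows as $\lambda^{-2N}$, and ionization, hyperpolarizabilities, and decoherence lie outside Eq. (1). Second, finer patterns require larger $N$ and hence slower fragments, $E<E_b/(N-1)$. Third, the permanent alignments outside the interval (7) belong to separating atom pairs, since bound dimers cannot have them.

It would be worthwhile to optimize the case $N=3$ numerically at finite $\lambda$. Its modulation frequencies lie below 1 THz, and a time-averaged alignment outside the interval (7) would be an unambiguous signature of dissociation. Whether arbitrary patterns can also be made at high fragment energy remains open.

## Appendix A: Proof of Lemma 1

The idea is to continue Eq. (12) analytically to small $\omega$, where all its factors are positive.

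**Radial estimates.** The effective potential of $h_J$ is integrable on $[R_c,\infty)$ and tends to zero. Put $\kappa(z)=\sqrt{-2\mu z}$ with ${\rm Re}\,\kappa\ge0$. The Volterra equations for the radial solutions give the following standard properties [13].

(a) The solution $\varphi_J(R,z)$ is entire in $z$. For $z\neq0$, it is bounded by a constant times $e^{{\rm Re}\,\kappa(z)R}$, locally uniformly in $z$.

(b) Near the negative real axis there is a Jost solution $\phi_J(R,z)\sim e^{-\kappa(z)R}$. It is analytic in $z$ and bounded by a constant times $e^{-{\rm Re}\,\kappa(z)R}$, locally uniformly in $z$.

We also need a bound near $z=0$. For any $\eta>0$, the radial equation implies $|\varphi_J''|\le\eta^2|\varphi_J|$ for large $R$ and small $|z|$. Gronwall's inequality then gives $\varphi_J=O(e^{\eta R})$, uniformly for small $|z|$.

The Green's function is

$$
G_J(R,R';z)=2\mu\,\frac{\varphi_J(R_<,z)\,\phi_J(R_>,z)}{\phi_J(R_c,z)} .
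\tag{A1}
$$

Its numerator is $O(e^{-{\rm Re}\,\kappa(z)|R-R'|})$, and its denominator vanishes only at eigenvalues. Hence, for $0<\kappa'<{\rm Re}\,\kappa(z)$, the operator $G_J(z)$ is a meromorphic family of bounded operators on the space of functions that are $O(e^{-\kappa'R})$.

**Analyticity.** Regard Eq. (12), with $E=E_0+N\omega$, as a function on the larger interval $0<\omega<E_b/(N-1)$. At each point of this interval, $E_0$ and all $z_l$ are at most $z_*=E_0+(N-1)\omega$. Moreover, $z_*<\min(0,E)$. We can therefore choose $\kappa'$ with

$$
{\rm Re}\,\kappa(E)<\kappa'<\kappa(z_*) .
\tag{A2}
$$

The bracket in Eq. (12) decays as $e^{-\kappa'R}$, while $\varphi_{2p}$ grows at a strictly smaller rate. Both bounds hold uniformly in a complex neighborhood of $\omega$, once the denominators in Eq. (A1) are factored out. Thus $D_\pi$ is meromorphic on a connected complex neighborhood of the whole interval.

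**Positivity.** The ground state is non-degenerate and isolated, so $\inf{\rm spec}\,h_J\ge\inf{\rm spec}\,h_2>E_0$ for $J\ge2$. For small $\omega>0$, the energies $E$ and $z_l$ all lie below $\inf{\rm spec}\,h_2$.

By Sturm's oscillation theorem, $\varphi_J$ and $\phi_J$ are then positive for $R>R_c$, and $\phi_J(R_c,z)>0$. The kernels (A1) in Eq. (12) are therefore positive. Since $\psi_0>0$ and $\alpha_{\rm aniso}$ is non-negative and not identically zero, every ordering contributes a positive number.

It follows that $D_\pi$ is not identically zero, so its zeros are isolated. There are finitely many partitions, and only finitely many $\omega$ make some $E_0+m\omega$ a bound-state energy. This proves the lemma. ∎

## Appendix B: Proof of Lemma 2

**Selection rule for one pulse.** In the interaction picture, the untruncated pulse (9) has the propagator

$$
S=\mathcal T\exp\left[i\int\sum_iI_i(t)\,e^{iH_0t}W_ie^{-iH_0t}\,dt\right]=\sum_{k\ge0}\lambda^kS^{(k)} .
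\tag{B1}
$$

The series converges in operator norm because the $W_i$ are bounded and $g$ is integrable.

Each $S^{(k)}$ is a finite sum of time-ordered integrals. Such an integral contains scalar factors $g(t_l)^{w_l}e^{-im_l\omega t_l}$ with $\sum_lw_l=k$ and $|m_l|\le w_l$. Apply it to $\Psi_0$ and write $t_l=t+t_l'$, where $t$ is the latest time. At fixed offsets $t_l'$, the remaining integral is

$$
\int dt\;h(t)\,e^{i(H_0-E_0)t}\,\Phi ,
\tag{B2}
$$

where the vector $\Phi$ is independent of $t$ and $h$ is the product of the scalar factors.

The frequencies of $h$ lie within $k\sigma$ of $m\omega$, where $m=\sum_lm_l$ and $|m|\le k$. By the spectral theorem, the term has *exactly* zero weight outside the energy window

$$
|E'-E_0-m\omega|\le k\sigma .
\tag{B3}
$$

Because $\omega$ is admissible, we can choose $\sigma<\omega/(2N)$ so small that no window with $|m|\le k\le2N$ contains the threshold or an excited bound level. The continuum is then first reached at order $k=N$, and only by terms with $m_l=w_l$ for all $l$. These terms are the paths of Sec. III B. Therefore

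$$
S\Psi_0=c\Psi_0+\chi+\zeta,\qquad\chi=\lambda^N\chi_N+O(\lambda^{N+1}),\qquad\|\zeta\|=O(\lambda^{2N+1}),
\tag{B4}
$$

where $\chi$ is the continuum part and $\zeta$ is the part in the excited bound states.

Now cut off the tails of the pulse, removing an area of at most $\lambda^{2N+1}$. By Duhamel's formula, this changes $S$ by $O(\lambda^{2N+1})$, so Eq. (B4) remains valid. From here on, $S$ refers to the truncated pulse.

**The emitted packet.** Write $g(t)^m=\int\gamma_m(\nu)e^{-i\nu t}d\nu$. Here $\gamma_1$ is the triangular probability density on $[-\sigma,\sigma]$, and $\gamma_m$ is its $m$-fold convolution.

Perform the time integrals of a path in chronological order. Each integral except the last gives a resolvent, whose argument lies outside the spectrum by the choice of $\sigma$. The contributions from $t=-\infty$ vanish by the Riemann–Lebesgue lemma. The last integral conserves energy. The result is

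$$
F(E')\chi_N=2\pi i\sum_{\rm paths}\int\prod_{l=1}^p\gamma_{m_l}(\nu_l)\,d\nu_l\;\delta\Big(E'-E-\sum_l\nu_l\Big)\,F(E')B_{m_p}G(z_{p-1}')\cdots G(z_1')B_{m_1}\Psi_0 ,
\tag{B5}
$$

with $z_l'=z_l+\nu_1+\dots+\nu_l$.

Only finitely many partial waves occur, and the estimates of Appendix A show that the matrix elements are continuous in $E'$ and the $\nu_l$. For every path, the non-negative weights $\gamma_{m_l}$ convolve to the same function $\gamma_N$. Hence

$$
F(E')\chi_N=2\pi i\,\gamma_N(E'-E)\,[f+o(1)]\qquad(\sigma\to0),
\tag{B6}
$$

uniformly in $E'$. For small $\sigma$, we thus have $\chi_N\ne0$. Its normalized angular density tends to $|f|^2/\|f\|^2$ in $L^1$, and its energy lies within $N\sigma$ of $E$.

**Repetition.** Apply $L$ non-overlapping copies of the pulse, delayed by $jT$ with $j=0,\dots,L-1$. Copy $j$ has the propagator $e^{iH_0jT}Se^{-iH_0jT}$.

Later pulses do not disturb packets emitted earlier if $T$ is large. Indeed, Duhamel's formula gives

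$$
\|(S-1)e^{-iH_0T}\chi\|\le\int\sum_iI_i(t)\,\|W_ie^{-iH_0(t+T)}\chi\|\,dt .
\tag{B7}
$$

The right-hand side vanishes as $T\to\infty$, because $\chi$ escapes to infinity and the $W_i$ are bounded and vanish there. Induction on the number of pulses, using unitarity, then yields the final state

$$
\Psi=c^L\Psi_0+\sum_{j=0}^{L-1}c^j\,e^{i(H_0-E_0)jT}\chi+\Theta,\qquad\limsup_{T\to\infty}\|\Theta\|\le L\|\zeta\| .
\tag{B8}
$$

Insert the sum over $j$ into Eq. (4). The cross terms contain the factors $e^{i(E'-E_0)(j-j')T}$. They vanish in $L^1(d\mathbf n)$ as $T\to\infty$, by the Riemann–Lebesgue lemma and dominated convergence. The same holds if $E'$ is restricted to an interval. The sum therefore has the normalized angular distribution of $\chi$, the same normalized probability for each energy interval, and the total weight $\|\chi\|^2\sum_j|c|^{2j}$.

Choose $L=\lceil\Lambda/\|\chi\|^2\rceil$ with $\Lambda>0$. Unitarity gives $|c|^2=1-\|\chi\|^2-\|\zeta\|^2$. Equation (B4) then implies, as $\lambda\to0$,

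$$
\|\chi\|^2\sum_{j=0}^{L-1}|c|^{2j}\to1-e^{-\Lambda},\qquad L\|\zeta\|=O(\lambda).
\tag{B9}
$$

The remainder $\Theta$ changes $\rho$ in $L^1$, and any probability, by at most $(2+\|\Theta\|)\|\Theta\|$.

The lemma follows by choosing first $\Lambda$ large, then $\sigma$ small, then $\lambda$ small with $2C\lambda\le I_{\max}$, and finally $T$ large. ∎

## References

[1] H. Stapelfeldt and T. Seideman, Rev. Mod. Phys. **75**, 543 (2003).

[2] C. P. Koch, M. Lemeshko, and D. Sugny, Rev. Mod. Phys. **91**, 035005 (2019).

[3] M. Lemeshko and B. Friedrich, *Probing weakly-bound molecules with nonresonant light*, arXiv:0903.0811.

[4] M. Kunitski *et al.*, Nat. Phys. **17**, 174 (2021).

[5] J. M. García-Garrido, V. Milner, C. P. Koch, and R. González-Férez, arXiv:2512.09746.

[6] D. Blume, Q. Guan, J. Kruse, M. Kunitski, and R. Dörner, *Ro-vibrational Dynamics of the Neon Dimer*, arXiv:2411.06756.

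[7] M. Shapiro and P. Brumer, *Principles of the Quantum Control of Molecular Processes* (Wiley, 2003).

[8] Y.-Y. Yin, C. Chen, D. S. Elliott, and A. V. Smith, Phys. Rev. Lett. **69**, 2353 (1992).

[9] R. E. Goetz, A. Karamatskou, R. Santra, and C. P. Koch, arXiv:1511.00629.

[10] R. E. Goetz, C. P. Koch, and L. Greenman, arXiv:1906.05207.

[11] T. Chambrion, P. Mason, M. Sigalotti, and U. Boscain, Ann. Inst. H. Poincaré C **26**, 329 (2009).

[12] M. Mirrahimi, Ann. Inst. H. Poincaré C **26**, 1743 (2009).

[13] R. G. Newton, *Scattering Theory of Waves and Particles*, 2nd ed. (Springer, 1982), Ch. 12; M. Reed and B. Simon, *Methods of Modern Mathematical Physics III* (Academic Press, 1979), Sec. XI.8.

[14] J. D. Dollard, Commun. Math. Phys. **12**, 193 (1969).

[15] D. Sugny *et al.*, Phys. Rev. A **69**, 033402 (2004).

[16] G. Szegő, *Orthogonal Polynomials*, 4th ed. (American Mathematical Society, 1975), Sec. 8.1.
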